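\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\newcommand{\dee}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\dotarg}{\,\cdot\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Short Proof of Well-Posedness for DS II]{A Short Proof of Global Well-Posedness and Long-Time Asymptotics for the Defocussing Davey-Stewartson II Equation in $H^{1,1}(\bbC)$}
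\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Perry's theorem that the defocussing Davey-Stewartson II equation is globally well-posed in $H^{1,1}(\bbC)$. Two elementary estimates show that the scattering transform is smooth in the $L^2$ norm, and its weighted Sobolev bounds then follow from symmetry. The same two estimates show that every such solution is within $O(|t|^{-2+\eps})$ of a linear solution in the supremum norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of global well-posedness for the defocussing Davey-Stewartson II (DS II) equation
\begin{equation}
\label{DSII}
iu_t+2(\dee^2+\dbar^2)u+(g+\ol g)u=0,\qquad \dbar g+\dee(|u|^2)=0.
\end{equation}
We write $z=x_1+ix_2$, $\dee=\frac12(\dee_{x_1}-i\dee_{x_2})$ and $\dbar=\frac12(\dee_{x_1}+i\dee_{x_2})$. The initial data will lie in the space $H^{1,1}=H^{1,1}(\bbC)$ with norm
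$$\norm{f}_{H^{1,1}}=\norm{f}_2+\norm{\nabla f}_2+\norm{zf}_2.$$

Let $S(t)=e^{2it(\dee^2+\dbar^2)}$ and let $\calS=\dee\dbar^{-1}$ be the Beurling transform. Then $g=-\calS(|u|^2)$, and the Cauchy problem for \eqref{DSII} takes the form\footnote{The sign of $N$ is dictated by \eqref{DSII}. The opposite sign in the integral equation displayed in \cite[\S1]{Perry:2016} is a misprint; compare Appendix B there.}
\begin{equation}
\label{DSII.int}
u(t)=S(t)u_0+i\int_0^tS(t-s)N(u(s))\,ds,\qquad N(u)=-2u\Real\calS(|u|^2).
\end{equation}
The following is the main theorem of Perry \cite{Perry:2016}.

\begin{theorem}
\label{thm:global}
There is a continuous map $(u_0,t)\mapsto u(t)$ from $H^{1,1}\times\bbR$ to $H^{1,1}$ such that \eqref{DSII.int} holds and $\norm{u(t)}_2=\norm{u_0}_2$ for all $t\in\bbR$.
\end{theorem}

Ghidaglia and Saut \cite{GS:1990} proved uniqueness for \eqref{DSII.int} in $C([0,T],L^2)\cap L^4([0,T]\times\bbC)$. This class contains $C([0,T],H^{1,1})$, so the map in Theorem \ref{thm:global} extends their local flow. Our proofs do not use their theory.

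The solution is constructed by inverse scattering, with the conventions of \cite{Perry:2016}. Set
$$e_k(z)=e^{\ol k\ol z-kz},\qquad (\calF f)(k)=\frac1\pi\int e_kf\,dA(z),$$
where $dA$ is Lebesgue measure. For a Schwartz function $u$, let $\mu=\mu(z,k;u)$ solve
\begin{equation}
\label{mu.dbar}
\dbar\mu_1=\tfrac12e_ku\,\ol{\mu_2},\qquad \dbar\mu_2=\tfrac12e_ku\,\ol{\mu_1},
\end{equation}
with $\mu=(\mu_1,\mu_2)\to(1,0)$ as $|z|\to\infty$. The \emph{direct scattering map} is
\begin{equation}
\label{R}
(\calR u)(k)=(\calF u)(k)+\frac1\pi\int e_ku\,(\ol{\mu_1}-1)\,dA(z).
\end{equation}
For a Schwartz function $r$, let $\nu=\nu(z,k;r)$ solve
\begin{equation}
\label{nu.dbar}
\dbar_k\nu_1=\tfrac12e_k\ol r\,\ol{\nu_2},\qquad \dbar_k\nu_2=\tfrac12e_k\ol r\,\ol{\nu_1},
\end{equation}
with $\nu\to(1,0)$ as $|k|\to\infty$. The \emph{inverse scattering map} is
\begin{equation}
\label{I}
(\calI r)(z)=(\calF^{-1}r)(z)+\frac1\pi\int e_{-k}r\,(\nu_1-1)\,dA(k).
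\end{equation}
Since $e_k(z)=e_z(k)$, the second problem is the first with $z$ and $k$ exchanged:
\begin{equation}
\label{IR}
\nu(z,k;r)=\mu(k,z;\ol r),\qquad \calI r=\ol{\calR\ol r}.
\end{equation}
We will also reprove Perry's theorem on these maps.

\begin{theorem}
\label{thm:lip}
The maps $\calR$ and $\calI$ extend to mutually inverse maps of $H^{1,1}$ onto itself. They are Lipschitz continuous on bounded sets and preserve the $L^2$ norm.
\end{theorem}

For a function $r$ of $k$, write $r_t=e^{4it\Real(k^2)}r$. The solution formula is
\begin{equation}
\label{ISM}
u(t)=\calI(r_t),\qquad r=\calR u_0.
\end{equation}
Proposition \ref{prop:dress} below shows that $\calI(r_t)$ is a classical solution when $r\in C_0^\infty$.

\begin{proof}[Proof of Theorem \ref{thm:global}, given Theorem \ref{thm:lip} and Proposition \ref{prop:dress}]
We have $\norm{r_t}_{H^{1,1}}\le C(1+|t|)\norm{r}_{H^{1,1}}$, and $t\mapsto r_t$ is continuous in $H^{1,1}$ by dominated convergence. By Theorem \ref{thm:lip}, formula \eqref{ISM} therefore defines a jointly continuous map with $u(0)=u_0$ and $\norm{u(t)}_2=\norm{u_0}_2$.

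Because $H^{1,1}\subset L^6$ and $\calS$ is bounded on $L^3$, the map $N:H^{1,1}\to L^2$ is Lipschitz on bounded sets. If $r\in C_0^\infty$, then $u$ is a classical solution with $u,N(u)\in C(\bbR,L^2)$, and \eqref{DSII.int} is Duhamel's formula. In general, approximate $r$ in $H^{1,1}$ by functions in $C_0^\infty$. The corresponding solutions converge to $u$ in $H^{1,1}$, locally uniformly in $t$, so \eqref{DSII.int} passes to the limit in $L^2$.
\end{proof}

The estimates behind Theorem \ref{thm:lip} also give the large-time behavior.

\begin{theorem}
\label{thm:asy}
Let $u_0\in H^{1,1}$, let $u$ be given by \eqref{ISM}, and let $v(t)=S(t)\calF^{-1}\calR u_0$. For every $\eps>0$ there is a constant $C$, depending only on $\eps$ and $\norm{u_0}_{H^{1,1}}$, such that
$$\norm{u(t)-v(t)}_\infty\le C|t|^{-2+\eps},\qquad |t|\ge1.$$
\end{theorem}

\begin{remark}
In \cite[Theorem 1.3]{Perry:2016} the error is $o(t^{-1})$, and it is assumed in addition that $u_0\in L^1$.
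\end{remark}

The inverse scattering method for \eqref{DSII} is due to Fokas and Ablowitz \cite{FA:1984}, Beals and Coifman \cite{BC:1989}, and Sung \cite{Sung:1994}. Perry's proof of Theorem \ref{thm:lip} combines Fredholm theory, large-$k$ decay estimates, and a Neumann expansion whose terms are controlled by Brown's multilinear inequality \cite{Brown:2001}. Each part of the $H^{1,1}$ norm is estimated separately. That approach was extended in \cite{AFR:2015,BOP:2016}. Nachman, Regev, and Tataru \cite{NRT:2020} then proved global well-posedness in $L^2$, using a maximal function bound for fractional integrals, a theorem on rough pseudodifferential operators, and concentration compactness. Perry's lectures \cite{Perry:2019} use some of their ideas to streamline the $H^{1,1}$ theory. These two works are the closest to ours.

Our proof needs none of the tools just listed. Nor does it need to know that $\calR$ preserves the Schwartz class, and it never differentiates $\mu$ in $k$. It has four steps.
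\begin{enumerate}
\item The similarity principle bounds the resolvent of \eqref{mu.dbar} explicitly in terms of $|u|$, so uniformity in $k$ and $t$ is automatic.
\item The Hausdorff-Young inequality shows that $\dbar^{-1}(e_ku)$ lies in $L^4$ jointly in $(z,k)$. Thus $\calR$ is given by one formula, \eqref{R.formula}, built from bounded multilinear maps and one operator inverse. In particular it is smooth in the $L^2$ norm.
\item The map $\calR$ exchanges translations and modulations. The chain rule then gives all the $H^{1,1}$ estimates at once.
\item A single computation for $r\in C_0^\infty$ gives both the DS II equation and the inversion theorem.
\end{enumerate}

Several ingredients are borrowed. The similarity principle is due to Bers and Vekua \cite{Vekua:1962}. The $L^4$ setting and the transposition in Lemma \ref{lemma:formula} come from \cite[\S4]{NRT:2020}. The bound \eqref{K.Y} is also a consequence of the maximal function estimate in \cite[\S2]{NRT:2020}; our contribution is the direct proof through \eqref{K.p}, which gives Theorem \ref{thm:asy} as well. Nachman, Perry, and Tataru \cite{NPT:2025} remark that $H^s$ mapping properties can be deduced from the $L^2$ theory. The computation in step (4) is the dressing method of Zakharov and Manakov \cite{ZM:1985}; see also \cite{BC:1989}. Chen \cite{Chen:2026} has recently used the similarity principle and dressing with compactly supported data in a similar way for the KP-II equation.

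The paper is organized as follows. In \S\ref{sec:prelim} we list the classical inequalities that we use. We solve \eqref{mu.dbar} in \S\ref{sec:osc}, prove Theorem \ref{thm:lip} in \S\ref{sec:maps}, and prove Theorem \ref{thm:asy} in \S\ref{sec:large.t}. Appendix \ref{sec:time} contains the dressing computation.

\section{Preliminaries}
\label{sec:prelim}

\emph{Notation, function spaces}.
All Banach spaces are regarded as real, so that antilinear maps count as linear. We write $p'$ for the conjugate exponent and set
$$Y=L^4(\bbC_z\times\bbC_k),\qquad \norm{f}_*=\norm{f}_{4/3}+\norm{f}_4.$$
Note that $\norm{f}_2\le\norm{f}_*$. The space $C_0^\infty$ is dense in $H^{1,1}$. By the H\"older and Sobolev inequalities, $H^{1,1}$ embeds continuously in $L^q$ for $1<q<\infty$.

\emph{The Fourier transform}.
Up to a linear change of variables, $\calF$ is the usual Fourier transform. It is unitary on $L^2$, preserves $H^{1,1}$, and satisfies $\calF(\dbar f)=-\ol k\calF f$ and $\calF(\dee f)=k\calF f$. By the Hausdorff-Young inequality, $\calF^{-1}$ maps $L^{p'}$ boundedly to $L^p$ for $p\ge2$. We have $S(t)\calF^{-1}r=\calF^{-1}r_t$. The kernel of $S(t)=e^{it\dee_{x_1}^2}e^{-it\dee_{x_2}^2}$ has modulus $(4\pi|t|)^{-1}$, so interpolation gives
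\begin{equation}
\label{disp}
\norm{S(t)f}_m\le C|t|^{-1+2/m}\norm{f}_{m'},\qquad 2\le m\le\infty.
\end{equation}

\emph{The Cauchy transform}.
The Hardy-Littlewood-Sobolev inequality \cite[Chapter V]{Stein:1970} states that convolution with $|z|^{\alpha-2}$ maps $L^q$ boundedly to $L^p$ when $1<q<p<\infty$ and $1/p=1/q-\alpha/2$. Let $P$ and $\ol P$ denote convolution with $(\pi z)^{-1}$ and $(\pi\ol z)^{-1}$. The following facts, and their conjugates for $\ol P$, are standard; see \cite[Chapter 4]{AIM:2009}.

If $2<p<\infty$, $1/q=1/p+1/2$ and $f\in L^q$, then $Pf$ is the unique solution in $L^p$ of $\dbar w=f$, and $\norm{Pf}_p\le C_p\norm{f}_q$. In particular,
\begin{equation}
\label{OP}
\norm{P(a\psi)}_p\le C_p\norm{a}_2\norm{\psi}_p,\qquad 2<p<\infty.
\end{equation}
The operator $\calS=\dee P$ is bounded on $L^q$ for $1<q<\infty$. Finally, if $\norm{f}_*<\infty$, then $Pf$ is continuous, vanishes at infinity, and satisfies
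\begin{equation}
\label{P.sup}
\norm{Pf}_\infty\le C\norm{f}_*.
\end{equation}

\section{An Oscillatory $\dbar$-Problem}
\label{sec:osc}

For $u\in L^2$ define
$$T_u\psi=\tfrac12P(e_ku\ol\psi),$$
where $P$ acts in $z$. We regard $T_u$ either as an operator on $L^p_z$, $2<p<\infty$, with $k$ fixed, or as an operator on $Y$. In both cases $\norm{T_u}\le C\norm{u}_2$ by \eqref{OP}. Our first estimate ignores the oscillation of $e_k$.

\begin{lemma}
\label{lemma:res}
Suppose that $\norm{u}_*\le M$ and $2<p<\infty$. Then $I-T_u^2$ is invertible on $L^p_z$ for each $k$, and also on $Y$. The norms of the inverses are bounded in terms of $M$ and $p$ alone.
\end{lemma}

\begin{proof}
Fix $k$ and $\tau\in[-1,1]$, and put $a=\frac12\tau e_ku$. Given $\psi\in L^p$, let $w=P(a\ol\psi)$ and $f=\psi-w=(I-\tau T_u)\psi$. Define $b=a\ol w/w$ where $w\ne0$, and $b=0$ elsewhere. Then
$$\dbar w=bw+a\ol f,\qquad |b|\le|u|.$$
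The function $\sigma=Pb$ satisfies $\norm{\sigma}_\infty\le CM$ by \eqref{P.sup}, and $\nabla\sigma\in L^4$. Since also $w\in L^p\cap W^{1,1}_{\rm loc}$, the product rule applies and gives $\dbar(e^{-\sigma}w)=e^{-\sigma}a\ol f$. As $e^{-\sigma}w\in L^p$, it follows that $w=e^\sigma P(e^{-\sigma}a\ol f)$. By \eqref{OP},
$$\norm{\psi}_p\le\norm{f}_p+\norm{w}_p\le\left(1+C_pMe^{CM}\right)\norm{(I-\tau T_u)\psi}_p.$$
Taking $p=4$ and integrating the fourth power in $k$ gives the same estimate in $Y$. The constant is independent of $\tau$, and the operator is invertible at $\tau=0$. By the method of continuity (a Neumann series applied in steps of fixed size in $\tau$), $I-T_u$ and $I+T_u$ are invertible with this bound. Their product is $I-T_u^2$.
\end{proof}

Our second estimate is the only one that uses the oscillation. Define
$$Ku=\tfrac12P(e_ku),\qquad \widetilde Ku=\tfrac12\ol P(e_ku),\qquad (W_ph)(k)=\norm{\frac{h(\dotarg)}{\dotarg-k}}_{p'}.$$

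\begin{lemma}
\label{lemma:K}
For $u\in H^{1,1}$, $k\in\bbC$ and $2<p<\infty$,
\begin{equation}
\label{K.p}
\|Ku(\dotarg,k)\|_p+\|\widetilde Ku(\dotarg,k)\|_p\le C_p\,(W_p\calF u)(k).
\end{equation}
Moreover, $K$ and $\widetilde K$ extend to $L^2$ with
\begin{equation}
\label{K.Y}
\|Ku\|_Y+\|\widetilde Ku\|_Y\le C\norm{u}_2.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the right side of \eqref{K.p} is finite. Let $w$ be the inverse Fourier transform of $\ell\mapsto-(\calF u)(\ell+k)/\ol\ell$. Then $\dbar w=e_ku$, and $\norm{w}_p\le C_p(W_p\calF u)(k)$ by the Hausdorff-Young inequality. Hence $w=P(e_ku)$. The same argument with the multiplier $1/\ell$ treats $\ol P$, and \eqref{K.p} follows.

Next, $(W_4h)^{4/3}$ is the convolution of $|h|^{4/3}$ with $|k|^{-4/3}$. This convolution maps $L^{3/2}$ to $L^3$ by the Hardy-Littlewood-Sobolev inequality, so $\norm{W_4h}_4\le C\norm{h}_2$. Taking $h=\calF u$ gives \eqref{K.Y}.
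\end{proof}

Now let $u\in H^{1,1}$. For fixed $k$, a pair $\mu\in(1,0)+L^4_z\times L^4_z$ solves \eqref{mu.dbar} if and only if $\mu_1-1=T_u\mu_2$ and $\mu_2=Ku+T_u(\mu_1-1)$. By Lemma \ref{lemma:res} there is exactly one such pair, namely
\begin{equation}
\label{mu.sol}
\mu_2=(I-T_u^2)^{-1}Ku,\qquad \mu_1=1+T_u\mu_2.
\end{equation}
By \eqref{K.Y}, these formulas also make sense in $Y$, so $\mu_1-1,\mu_2\in Y$. The integral in \eqref{R} converges absolutely because $u\in L^{4/3}$. We use \eqref{mu.sol}, \eqref{R} and \eqref{IR} to define $\mu$, $\nu$, $\calR$ and $\calI$ on $H^{1,1}$.

For Schwartz $u$ this agrees with the definition in the introduction. Indeed, for the solution \eqref{mu.sol} we have $\norm{u\ol{\mu_j}}_*<\infty$, so $\mu\to(1,0)$ at infinity. Conversely, a continuous solution with this limit satisfies the integral equations by Liouville's theorem, and so lies in $(1,0)+L^4_z\times L^4_z$.

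\begin{lemma}
\label{lemma:formula}
The trilinear map
$$Q(f,h,\psi)(k)=-\frac1\pi\int(\widetilde Kf)\,e_{-k}\,\ol h\,\psi\,dA(z)$$
is bounded from $L^2\times L^2\times Y$ to $L^2$. For $u\in H^{1,1}$,
\begin{equation}
\label{R.formula}
\calR u=\calF u+Q\left(u,u,(I-T_u^2)^{-1}Ku\right).
\end{equation}
\end{lemma}

\begin{proof}
H\"older's inequality in $z$ gives
$$|Q(f,h,\psi)(k)|\le\|\widetilde Kf(\dotarg,k)\|_4\norm{h}_2\norm{\psi(\dotarg,k)}_4.$$
Boundedness follows from H\"older's inequality in $k$ and \eqref{K.Y}. For $F,G\in L^{4/3}$, Fubini's theorem gives $\int F\,\ol{PG}=-\int(\ol PF)\,\ol G$. Apply this to the integral in \eqref{R}, with $F=e_ku$ and $G=\frac12e_ku\ol{\mu_2}$, so that $PG=\mu_1-1$. The result is \eqref{R.formula}.
\end{proof}

\section{Direct and Inverse Scattering Transforms}
\label{sec:maps}

We begin with continuity.

\begin{proposition}
\label{prop:R}
The maps $\calR$ and $\calI$ take $H^{1,1}$ to itself and are Lipschitz on bounded sets. The maps $u\mapsto\mu-(1,0)$ and $r\mapsto\nu-(1,0)$ are continuous from $H^{1,1}$ to $Y\times Y$.
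\end{proposition}

\begin{proof}
By \eqref{IR} it is enough to treat $\calR$ and $\mu$. Let $\Omega$ be the set of $u\in L^2$ for which $I-T_u^2$ is invertible on $Y$. It is open in $L^2$ and contains $H^{1,1}$. The right sides of \eqref{mu.sol} and \eqref{R.formula} are compositions of bounded multilinear maps and operator inversion. They therefore define smooth maps $\mu-(1,0):\Omega\to Y\times Y$ and $\calR:\Omega\to L^2$.

Since $d(A^{-1})=-A^{-1}(dA)A^{-1}$, the first two derivatives of $\calR$ at $u$ are bounded by a polynomial in $\norm{u}_2$ and $\|(I-T_u^2)^{-1}\|$. By Lemma \ref{lemma:res}, they are bounded on any ball $B$ of $H^{1,1}$. As $B$ is convex, for $u,u'\in B$ we get
\begin{equation}
\label{C11}
\norm{d\calR(u)}\le C,\qquad
\norm{\calR u-\calR u'}_2+\norm{d\calR(u)-d\calR(u')}\le C\norm{u-u'}_2,
\end{equation}
where $C=C(B)$ and the operator norms are taken on $L^2$.

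We now use symmetry. For $h\in\bbC$, uniqueness for \eqref{mu.dbar} gives
$$\mu(z,k;e_hu)=\mu(z,k+h;u),\qquad \mu\bigl(z,k;u(\dotarg-h)\bigr)=\bigl(\mu_1,e_k(h)\mu_2\bigr)(z-h,k;u).$$
Hence, by \eqref{R},
$$\calR(e_hu)=(\calR u)(\dotarg+h),\qquad \calR\bigl(u(\dotarg-h)\bigr)=e_h\calR u.$$
Let $G(s)$, $s\in\bbR$, be one of the four unitary groups $u\mapsto e_{sh}u$ and $u\mapsto u(\dotarg-sh)$, with $h\in\{1,i\}$. Their generators $X$ are nonzero multiples of $x_1$, $x_2$, $\dee_{x_1}$, $\dee_{x_2}$. Thus $H^{1,1}$ is the intersection of the four domains, and its norm is equivalent to $\norm{u}_2+\sum_X\norm{Xu}_2$. We have shown that
$$G'(s)\calR u=\calR(G(s)u),$$
where $G\mapsto G'$ permutes the four groups, up to the sign of $s$. For $u\in H^{1,1}$, the right side is differentiable in $L^2$ at $s=0$ by the chain rule. So $\calR u$ lies in the domain of the generator $X'$ of $G'$, and
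$$X'\calR u=d\calR(u)Xu.$$
It follows that $\calR u\in H^{1,1}$. By \eqref{C11},
$$\norm{X'(\calR u-\calR u')}_2\le C\norm{X(u-u')}_2+C\norm{u-u'}_2\norm{Xu'}_2.$$
Summing over the four groups gives the Lipschitz bound.
\end{proof}

The algebraic input is the following statement, proved in Appendix \ref{sec:time}.

\begin{proposition}
\label{prop:dress}
Let $r\in C_0^\infty$, $u=\calI(r_t)$ and $\nu=\nu(z,k;r_t)$. Then $u$ and $\nu$ are smooth in $(z,t)$, and
\begin{gather}
\label{Dirac}
\dbar\nu_1=\tfrac12u\nu_2,\qquad(\dee+k)\nu_2=\tfrac12\ol u\nu_1,\\
\label{classical}
iu_t+2(\dee^2+\dbar^2)u+N(u)=0.
\end{gather}
\end{proposition}

\begin{lemma}
\label{lemma:inverse}
The compositions $\calI\circ\calR$ and $\calR\circ\calI$ are the identity on $H^{1,1}$, and $\nu_1(z,k;\calR u)=\mu_1(z,k;u)$ almost everywhere.
\end{lemma}

\begin{proof}
Let $J(f_1,f_2)=(f_1,e_k\ol{f_2})$. This map is an involution, and it commutes with the exchange of $z$ and $k$. We claim that
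\begin{equation}
\label{mu.nu}
\mu(z,k;\calI r)=J\nu(z,k;r),\qquad r\in H^{1,1}.
\end{equation}
For $r\in C_0^\infty$, the equations \eqref{Dirac} at $t=0$ say that $J\nu$ solves \eqref{mu.dbar} with $u=\calI r$. Since $J\nu-(1,0)\in Y\times Y$, its components lie in $L^4_z$ for almost every $k$. So \eqref{mu.nu} holds by uniqueness. It extends to all $r\in H^{1,1}$ by Proposition \ref{prop:R}.

Now put $r=\ol u$ in \eqref{mu.nu} and exchange $z$ and $k$. By \eqref{IR}, the result is
$$\nu(z,k;\calR u)=J\mu(z,k;u),$$
which contains the last assertion of the lemma. Combining it with \eqref{mu.nu}, we see that $u$ and $u'=\calI\calR u$ have the same solution $\mu$. By \eqref{mu.dbar}, $(u-u')\ol{\mu_1}=0$ almost everywhere. For almost every $z$ we have $\mu_1(z,\dotarg)-1\in L^4_k$, so $\mu_1(z,\dotarg)$ is not the zero function. Hence $u'=u$. The identity $\calR\calI r=r$ now follows from \eqref{IR}.
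\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Only the preservation of the norm remains. Let $r=\calR u$, so that $u=\calI r$ and $\nu_1=\mu_1$. By \eqref{R} and \eqref{I},
$$\norm{r}_2^2=\int\ol r\,\calF u+\frac1\pi\iint e_ku\,\ol r\,(\ol{\mu_1}-1)
=\int u\,\ol{\calF^{-1}r}+\frac1\pi\iint e_ku\,\ol r\,(\ol{\nu_1}-1)=\norm{u}_2^2.$$
The double integral converges absolutely, because $u(z)\ol{r(k)}\in L^{4/3}(\bbC^2)$ and $\mu_1-1\in Y$.
\end{proof}

\begin{remark}
Although we do not need it, $\Omega$ is all of $L^2$. Following the splitting used by Brown and Uhlmann \cite{BU:1997}, write $u=u'+u''$ with $u'\in C_0^\infty$ and $\norm{u''}_2$ small. In the proof of Lemma \ref{lemma:res}, split $b=b'+b''$ accordingly and take $\sigma=Pb'$. Then $e^{-\sigma}w=P(b''e^{-\sigma}w)+P(e^{-\sigma}a\ol f)$, and the first term on the right can be absorbed by \eqref{OP}, uniformly in $k$ and $\tau$. By density, $\calR$ is therefore a smooth, norm-preserving diffeomorphism of $L^2$, as proved in \cite{NRT:2020}. This argument does not recover the further result of \cite{NRT:2020} that the bounds depend only on $\norm{u}_2$.
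\end{remark}

\section{Large-Time Asymptotics}
\label{sec:large.t}

Formula \eqref{R.formula} gives a pointwise bound on the nonlinear part of the scattering map.

\begin{lemma}
\label{lemma:point}
Let $f\in H^{1,1}$ with $\norm{f}_*\le M$, and let $2<p<\infty$. Then, almost everywhere,
$$|\calR f-\calF f|\le C(M,p)\norm{f}_{p/(p-2)}\,(W_p\calF f)^2.$$
\end{lemma}

\begin{proof}
Fix $k$ and let $\mu=\mu(\dotarg,k;f)$. Since $\mu_1-1\in L^4$, we have $f\ol{\mu_1}\in L^q$ for all $q\in(1,2)$. Hence $\mu_2=\frac12P(e_kf\ol{\mu_1})\in L^p$, and Lemma \ref{lemma:res} gives $\norm{\mu_2}_p\le C(M,p)\norm{Kf}_p$. By H\"older's inequality,
$$|Q(f,f,\mu_2)(k)|\le\|\widetilde Kf\|_p\norm{f}_{p/(p-2)}\norm{\mu_2}_p.$$
Now apply \eqref{K.p} and \eqref{R.formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asy}]
Apply Lemma \ref{lemma:point} to $f=\ol{r_t}$, whose Lebesgue norms do not depend on $t$. Since $\calR f=\ol{u(t)}$ and $\calF f=\ol{v(t)}$, we obtain, for almost every $z$,
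$$|u(z,t)-v(z,t)|\le C\norm{\frac{v(\dotarg,t)}{\dotarg-z}}_{p'}^2.$$
Choose a finite $m$ with $2/m<1-2/p$. Use H\"older's inequality with $v(t)\in L^m$ on the disc of radius $|t|$ about $z$, and with $v(t)\in L^2$ outside it. This gives
$$\norm{\frac{v(\dotarg,t)}{\dotarg-z}}_{p'}\le C|t|^{1-2/p-2/m}\norm{v(t)}_m+C|t|^{-2/p}\norm{v(t)}_2\le C|t|^{-2/p}.$$
In the last step we used \eqref{disp} and $v(0)=\calF^{-1}r\in H^{1,1}\subset L^{m'}$. Thus $\norm{u(t)-v(t)}_\infty\le C|t|^{-4/p}$ for every $p\in(2,\infty)$, and we take $p$ close to $2$.
\end{proof}

\appendix

\section{Time Evolution by Dressing}
\label{sec:time}

Here we prove Proposition \ref{prop:dress}. Let $\theta=kz+2itk^2$, so that $e_k\ol{r_t}=e^{\ol\theta-\theta}\ol r$.

\emph{Expansion at $k=\infty$}.
The function $e^{\ol\theta-\theta}\ol r$ depends smoothly on $(z,t)$ as an element of $L^2_k\cap L^{4/3}_k$. By \eqref{mu.sol}, with $z$ and $k$ exchanged, $\nu-(1,0)$ is smooth in $(z,t)$ with values in $L^4_k$. So is
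$$F=\tfrac12e^{\ol\theta-\theta}\ol r\,(\ol{\nu_2},\ol{\nu_1}),$$
which is supported in a fixed disc. Now $\nu=(1,0)+PF$, with $P$ acting in $k$. By \eqref{P.sup}, $\nu$ is smooth in $(z,t)$ with values in the bounded continuous functions of $k$. Outside the disc it has Laurent expansions
$$\nu_1=1+\frac{a_1}{k}+\frac{a_2}{k^2}+\cdots,\qquad \nu_2=\frac{b_1}{k}+\frac{b_2}{k^2}+\cdots,$$
where $(a_j,b_j)=\frac1\pi\int k^{j-1}F\,dA(k)$. They may be differentiated term by term in $(z,t)$. Comparison with \eqref{I} shows that $b_1=\frac12\ol u$, so $u$ is smooth.

\emph{A vanishing principle}.
The pair $\psi=e^\theta\nu$ solves
\begin{equation}
\label{psi}
\dbar_k\psi_1=\tfrac12\ol r\,\ol{\psi_2},\qquad\dbar_k\psi_2=\tfrac12\ol r\,\ol{\psi_1},
\end{equation}
a system in which $z$ and $t$ do not appear. Let $A$ and $B$ be differential operators in $(z,t)$ with smooth coefficients independent of $k$, and write $\ol Af=\ol{A\ol f}$. Then
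$$\phi=\left(A\psi_1+B\psi_2,\ \ol A\psi_2+\ol B\psi_1\right)$$
also solves \eqref{psi}. So $e^{-\theta}\phi$ is continuous in $k$ and solves \eqref{nu.dbar} with data $r_t$. If $e^{-\theta}\phi=O(1/k)$ as $k\to\infty$, then it lies in $L^4_k$, and Lemma \ref{lemma:res} forces $\phi=0$. We apply this principle twice.

\emph{The spatial equations}.
Take $A=\dbar$ and $B=-\frac12u$. Then
$$e^{-\theta}\phi=\left(\dbar\nu_1-\tfrac12u\nu_2,\ (\dee+k)\nu_2-\tfrac12\ol u\nu_1\right),$$
which is $O(1/k)$ because $b_1=\frac12\ol u$. This proves \eqref{Dirac}. The coefficients of $1/k$ in \eqref{Dirac} give
\begin{equation}
\label{coeff}
\dbar a_1=\tfrac14|u|^2,\qquad b_2=\tfrac12\left(\ol ua_1-\dee\ol u\right).
\end{equation}
For fixed $t$ we have $|a_1(z)|\le\norm{r}_{4/3}\norm{\nu_2(z,\dotarg)}_4$, so $a_1\in L^4_z$ because $\nu_2\in Y$. Also $|u|^2\in L^{4/3}$ by Proposition \ref{prop:R}. Hence $a_1=\frac14P(|u|^2)$, and
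$$g:=-4\dee a_1=-\calS(|u|^2).$$

\emph{The time equation}.
Let $H=i\dee_t+2\dee^2-2\dbar^2$, so that $\ol H=-H$ and $e^{-\theta}He^\theta=H+4k\dee$. Take $A=H+g$, and let $B$ be multiplication by $2\dbar u$. Then
\begin{align*}
e^{-\theta}\phi_1&=(H+4k\dee+g)\nu_1+2(\dbar u)\nu_2=4\dee a_1+g+O(1/k),\\
e^{-\theta}\phi_2&=-(H+4k\dee-\ol g)\nu_2+2(\dee\ol u)\nu_1=-4\dee b_1+2\dee\ol u+O(1/k).
\end{align*}
Both constant terms vanish, so $\phi=0$. The coefficient of $1/k$ in $e^{-\theta}\phi_2$ now gives
$$(H-\ol g)b_1+4\dee b_2=2(\dee\ol u)a_1.$$
By \eqref{coeff}, $4\dee b_2=2(\dee\ol u)a_1-\frac12g\ol u-2\dee^2\ol u$. Substituting this and $b_1=\frac12\ol u$, we find
$$i\ol u_t-2(\dee^2+\dbar^2)\ol u-(g+\ol g)\ol u=0.$$
Taking complex conjugates gives \eqref{classical}. \qed

\begin{thebibliography}{99}

\bibitem{AFR:2015}
K. Astala, D. Faraco, and K. Rogers, On Plancherel's identity for a two-dimensional scattering transform, \emph{Nonlinearity} \textbf{28} (2015); arXiv:1503.00093.

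\bibitem{AIM:2009}
K. Astala, T. Iwaniec, and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{BC:1989}
R. Beals and R. R. Coifman, Linear spectral problems, nonlinear equations and the $\dbar$-method, \emph{Inverse Problems} \textbf{5} (1989), 87--130.

\bibitem{Brown:2001}
R. M. Brown, Estimates for the scattering map associated with a two-dimensional first-order system, \emph{J. Nonlinear Sci.} \textbf{11} (2001), 459--471.

\bibitem{BOP:2016}
R. M. Brown, K. A. Ott, and P. A. Perry, Action of a scattering map on weighted Sobolev spaces in the plane, \emph{J. Funct. Anal.} \textbf{271} (2016); arXiv:1501.04669.

\bibitem{BU:1997}
R. M. Brown and G. Uhlmann, Uniqueness in the inverse conductivity problem for nonsmooth conductivities in two dimensions, \emph{Comm. Partial Differential Equations} \textbf{22} (1997), 1009--1027.

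\bibitem{Chen:2026}
X. Chen, Scattering for the KP-II equation, preprint (2026), arXiv:2610.13753.

\bibitem{FA:1984}
A. S. Fokas and M. J. Ablowitz, On the inverse scattering transform of multidimensional nonlinear equations related to first-order systems in the plane, \emph{J. Math. Phys.} \textbf{25} (1984), 2494--2505.

\bibitem{GS:1990}
J.-M. Ghidaglia and J.-C. Saut, On the initial value problem for the Davey-Stewartson systems, \emph{Nonlinearity} \textbf{3} (1990), 475--506.

\bibitem{NPT:2025}
A. Nachman, P. Perry, and D. Tataru, Large data global well-posedness for the modified Novikov-Veselov system, preprint (2025), arXiv:2511.21564.

\bibitem{NRT:2020}
A. Nachman, I. Regev, and D. Tataru, A nonlinear Plancherel theorem with applications to global well-posedness for the defocusing Davey-Stewartson equation and to the inverse boundary value problem of Calder\'on, \emph{Invent. Math.} \textbf{220} (2020), 395--451.

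\bibitem{Perry:2016}
P. A. Perry, Global well-posedness and long-time asymptotics for the defocussing Davey-Stewartson II equation in $H^{1,1}(\bbC)$, with an appendix by M. Christ, \emph{J. Spectr. Theory} \textbf{6} (2016), 429--481.

\bibitem{Perry:2019}
P. A. Perry, Inverse scattering and global well-posedness in one and two space dimensions, in \emph{Nonlinear Dispersive Partial Differential Equations and Inverse Scattering}, Fields Inst. Commun. \textbf{83}, Springer, 2019; arXiv:1902.01009.

\bibitem{Stein:1970}
E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Sung:1994}
L.-Y. Sung, An inverse scattering transform for the Davey-Stewartson II equations, I, II, III, \emph{J. Math. Anal. Appl.} \textbf{183} (1994), 121--154, 289--325, 477--494.

\bibitem{Vekua:1962}
I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon Press, 1962.

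\bibitem{ZM:1985}
V. E. Zakharov and S. V. Manakov, Construction of higher-dimensional nonlinear integrable systems and of their solutions, \emph{Funct. Anal. Appl.} \textbf{19} (1985), 89--101.

\end{thebibliography}

\end{document}
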